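\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rmd}{{\rm d}}
\newcommand{\cK}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable limit cycles for Hawkes processes with multiplicative inhibition and general memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field network of excitatory and inhibitory Hawkes processes introduced by Duval, Lu\c con and Pouzat, who observed oscillations numerically. For general compactly supported memory kernels, we prove that strong recurrent excitation makes the mean-field intensities converge to an exponentially stable limit cycle. If the inhibitory loop has a positive latency, however small, this holds for every inhibition function with a regular tail. This includes convex functions, for which convergence to equilibrium had been conjectured. Without latency it holds for steep sigmoids, and indicator kernels are allowed. We also obtain limit cycles under weak excitation and strong input. The network with $N$ neurons follows the cycle for a time exponential in $N$. Finally, we show that the mean-field intensities are bounded for every strength of excitation.
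\end{abstract}

\section{Introduction}

\subsection{Biological motivation}

The activity of cortical networks is often rhythmic. A standard explanation, see \cite{BK}, is that excitatory cells fire a burst, the burst activates the inhibitory cells, and these silence the network until their effect has worn off. The next burst then begins. We prove that this mechanism produces an attracting periodic regime in a network of Hawkes processes whose memory has no Markovian structure.

\subsection{The model}

We consider the model of Duval, Lu\c con and Pouzat \cite{DLP}, in the form used for their examples. There are $\alpha N$ excitatory neurons (population $A$) and $(1-\alpha)N$ inhibitory neurons (population $B$). Let $Z^A$ and $Z^B$ be the averages of the counting processes over each population. Each neuron fires with the intensity of its population,
\begin{equation}\label{eq:micro}
\begin{cases}
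\lambda^{A,N}_t=\Big(\mu_A+J\int_0^{t^-}k(t-s)\,\rmd Z^A_s\Big)\,\phi\Big(\int_0^{t^-}f_2(t-s)\,\rmd Z^B_s\Big),\\[2mm]
\lambda^{B,N}_t=\mu_B+\int_0^{t^-}f_3(t-s)\,\rmd Z^B_s+\int_0^{t^-}f_4(t-s)\,\rmd Z^A_s .
\end{cases}
\end{equation}
The nonincreasing function $\phi$ describes inhibition, and $J$ is the strength of recurrent excitation. In the notation of \cite{DLP}, $Jk=\alpha h_1$, $f_2=(1-\alpha)h_2$, $f_3=(1-\alpha)h_3$, $f_4=\alpha h_4$, $\phi=\Phi_{B\to A}$, and $\Phi_{A\to B}$ is the identity. Well-posedness and propagation of chaos are proved there, building on \cite{DFH}. The limiting intensities $\lambda=(\lambda^A,\lambda^B)$ solve
\begin{equation}\label{eq:mf}
\lambda^A=(\mu_A+Jk*\lambda^A)\,\phi(f_2*\lambda^B),\qquad
\lambda^B=\mu_B+f_3*\lambda^B+f_4*\lambda^A\qquad(t>0),
\end{equation}
where $f*\lambda(t)=\int_0^\infty f(s)\lambda_{t-s}\,\rmd s$. The values of $\lambda$ at negative times form the \emph{history}. The limit of \eqref{eq:micro} has the empty history $\lambda=0$.

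\subsection{Earlier results on oscillations}

\subsubsection{Hawkes processes}

Ditlevsen and L\"ocherbach \cite{DL} obtained stable periodic orbits for mean-field Hawkes processes with cyclic connectivity and Erlang kernels. Those kernels reduce the equation to a monotone cyclic system of ordinary differential equations, to which the Poincar\'e--Bendixson theorem of \cite{MPS} applies. For general kernels this reduction is not available. Duval and Lu\c con \cite{DuL} prove local stability of equilibria for the nonlinear renewal equation, and list periodic behavior for general kernels as an open problem.

For \eqref{eq:mf}, sufficient conditions for convergence are given in \cite{DLP}, and three questions are left open. The first is whether the limit cycles seen in simulations, with indicator kernels and a sigmoid $\phi$, exist \cite[Section~6]{DLP}. The second is the conjecture that a convex $\phi$ always gives convergence, even under strong excitation \cite[Sections~5.3 and~6]{DLP}. The third is whether $\lambda^A$ is bounded, since in general only $\liminf_t\lambda^A_t<\infty$ is obtained \cite[Section~3.3.1]{DLP}.

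\subsubsection{Related models}

For other mean-field models of spiking neurons, periodic solutions have been found by explicit construction \cite{PPS} and by Hopf bifurcation \cite{CTV}. Oscillations on finite time intervals are obtained in \cite{RS} in a large-delay limit. For scalar differential equations with one discrete delay, stable cycles are known at large growth rate \cite{KR} and for nonlinearities close to a step function \cite{W}. We borrow from these last two works the strategy of constructing a contracting return map.

\subsection{The effect of strong excitation}

We prove that \eqref{eq:mf} has a stable limit cycle in three regimes (Theorem~\ref{th:main}), and that the solution with empty history converges to it. One of these regimes disproves the convexity conjecture. We also prove boundedness (Theorem~\ref{th:bound}).

A burst of large mass is followed by a long silence. During the silence the inhibitory population evolves almost linearly, so it forgets everything except its slowest mode. This gives a contraction, provided that the burst does not amplify perturbations too much. The difficulty is that Gr\"onwall's lemma bounds the amplification only by a power of the mass, which is too large. With latency, we replace this bound by a power of the logarithm of the mass. We use for this the log-convexity of the solution of a renewal equation in its coefficient, an idea that goes back to Kingman \cite{K} for matrices. Without latency, we compute the amplification for a hard threshold and show that it is bounded.

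\subsection{Organization of the paper}

Section~\ref{sec:mf} states the results on the mean-field limit, and Section~\ref{sec:particles} the result on the particle system. Section~\ref{sec:examples} gives examples. The proofs are in Sections~\ref{sec:apriori} to~\ref{sec:proofN}.

\section{Long time dynamics of the mean-field limit}\label{sec:mf}

\subsection{A general boundedness result}

Write $\kappa_1=J\|k\|_1$ and $\kappa_i=\|f_i\|_1$ for $i=2,3,4$.

\begin{assumption}\label{ass:gen}
We have $\mu_A>0$, $\mu_B\ge0$ and $J\ge0$. The function $\phi:[0,\infty)\to[0,1]$ is Lipschitz, nonincreasing, and tends to $0$. The four kernels are nonnegative, bounded and integrable, with $\kappa_2\kappa_4>0$ and $0<\kappa_3<1$.
\end{assumption}

\begin{theorem}\label{th:bound}
Under Assumption~\ref{ass:gen}, the solution of \eqref{eq:mf} with empty history is bounded on $[0,\infty)$.
\end{theorem}

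\subsection{Hypotheses for oscillations}

\begin{assumption}\label{ass:ker}
The four kernels have bounded variation and vanish outside an interval $[0,\theta]$, and $k(0^+)>0$.
\end{assumption}

Let $d_i$ be the left end of the support of $f_i$. The \emph{latency} of the inhibitory loop is $d=d_2+d_4$. We say that the kernels have \emph{sharp onsets} if $f_2(d_2^+)$, $f_4(d_4^+)$ and $f_3(0^+)$ are positive. Define the baseline inhibition $a$ and the decay rate $\gamma>0$ of population $B$ by
\[
a=\frac{\kappa_2\mu_B}{1-\kappa_3},\qquad \int_0^\theta e^{\gamma t}f_3(t)\,\rmd t=1 .
\]

\begin{definition}\label{def:phi}
The function $\phi$ has a \emph{regular tail} if it is positive, of class $C^1$ on some half-line $[v_0,\infty)$ with $v_0>0$, and if on this half-line $E(v)=-v\phi'(v)/\phi(v)$ satisfies, for some constants $c_0,C_0>0$,
\[
E(v)\ge c_0,\qquad E(v')\le C_0E(v)\quad\text{whenever } 1/2\le v'/v\le2 .
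\]
It is \emph{$\delta$-steep at $R$} if it is of class $C^1$ and $|\phi-\mathbf 1_{[0,R]}|+|\phi'|\le\delta$ outside $[R-\delta,R+\delta]$.
\end{definition}

Under Assumption~\ref{ass:ker}, a history is a bounded nonnegative function on $[-\theta,0]$. We compare histories in the supremum norm.

\begin{definition}\label{def:cycle}
A nonconstant periodic solution $\bar\lambda$ \emph{attracts} a solution $\lambda$ if $|\lambda_t-\bar\lambda_{t+\vartheta}|$ tends to $0$ exponentially fast for some $\vartheta$. It is an \emph{exponentially stable limit cycle} if there are $\epsilon_0,c,C>0$ with the following property. If the history of $\lambda$ is within $\epsilon\le\epsilon_0$ of that of a translate of $\bar\lambda$, then for some $\vartheta$ we have $|\lambda_t-\bar\lambda_{t+\vartheta}|\le C\epsilon e^{-ct}$ for all $t>0$.
\end{definition}

\subsection{The main result}

\begin{theorem}\label{th:main}
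Let Assumptions~\ref{ass:gen} and~\ref{ass:ker} hold. In each of the following cases, \eqref{eq:mf} has an exponentially stable limit cycle which attracts the solution with empty history. The data that are not mentioned are fixed and arbitrary, and $T$ denotes the least period.
\begin{enumerate}
\item[(a)] The latency is positive, $\phi$ has a regular tail, and $J$ is large enough. Then $T\ge c\log J$. Moreover, for every $K$ and all $J\ge J_0(K)$, the cycle attracts every solution whose history is bounded by $K$.
\item[(b)] The latency is zero, the onsets are sharp, $J$ is large enough, and $\phi$ is $\delta$-steep at a fixed $R>a$, with $\delta\le\delta_0(J)$. Then $T=\gamma^{-1}\log\log J+O(1)$.
\item[(c)] The latency is positive, the onsets are sharp, $\mu_A$ is large enough, and $\phi$ is $\delta$-steep at a fixed $R>a$, with $\delta\le\delta_0(\mu_A)$. Then $T=\gamma^{-1}\log\mu_A+O(1)$.
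\end{enumerate}
\end{theorem}

\subsection{Remarks on the main result}

No monotonicity or special form of the kernels is required, and in (a) the supports of the kernels may have gaps. In (c), $J$ is arbitrary, so population $A$ may be subcritical in isolation. Cases (b) and (c) correspond to the two routes to oscillations proposed in \cite[Section~6.2]{DLP}, namely large $\kappa_1$, and large $\mu_A$ with $\kappa_1<1$.

The theorem concerns large parameters and does not locate the transition to oscillations. In particular, it does not prove the value of the critical input predicted in \cite[Section~6.1]{DLP}, and it does not certify the parameter values of the simulations there. The case with neither latency nor strong excitation remains open.

\section{Oscillations of the particle system}\label{sec:particles}

Long time stability of Hawkes networks near an equilibrium was studied in \cite{AN} for exponential kernels. The next result shows that the finite network keeps the rhythm of Theorem~\ref{th:main}, with a phase that may drift. Write $\lambda^N=(\lambda^{A,N},\lambda^{B,N})$.

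\begin{theorem}\label{th:N}
In each case of Theorem~\ref{th:main}, and for every $\epsilon>0$, there are $t_\epsilon,c>0$ such that, for all large $N$, with probability at least $1-e^{-cN}$,
\[
\sup_{t_\epsilon\le t\le e^{cN}}\ \inf_{\vartheta}\ \sup_{0\le s\le T}\big|\lambda^N_{t+s}-\bar\lambda_{\vartheta+s}\big|\le\epsilon .
\]
\end{theorem}

\section{Examples}\label{sec:examples}

\subsection{Polynomial and exponential inhibition}

For $\phi(v)=(1+\tau v^\beta)^{-1}$ with $\beta\ge1$ we have $E(v)\to\beta$. For $\phi(v)=e^{-\tau v}$ we have $E(v)=\tau v$. Both functions have a regular tail. The second is convex, and so is the first when $\beta=1$. By Theorem~\ref{th:main}(a), the convexity conjecture therefore fails for every choice of kernels with positive latency that satisfies our assumptions.

\subsection{Sigmoidal inhibition}

The sigmoids used in \cite[Section~6]{DLP} are
\[
\phi(v)=\frac1{1+(v/R)^\beta}\qquad\text{and}\qquad\phi(v)=\frac12-\frac1\pi\arctan\big(\beta(v-R)\big).
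\]
Both have a regular tail (in the second case $E(v)\to1$), and both are $\delta$-steep at $R$ when $\beta$ is large. Theorem~\ref{th:main}(b) thus gives a stable limit cycle for these sigmoids and the indicator kernels $h_i=\mathbf 1_{[0,\theta_i]}$ of \cite{DLP}, once $h_1$ is multiplied by a large constant and $\beta$ is large. The only conditions on the other parameters are $\mu_A>0$, $\kappa_3<1$ and $a<R$.

\section{A priori estimates and the return map}\label{sec:apriori}

Set $\rho=\sum_{n\ge1}f_3^{*n}$ and $g=f_2*(f_4+\rho*f_4)$. The continuous function $g$ is the inhibition produced by a unit of excitatory activity.

\subsection{Proof of Theorem~\ref{th:bound}}

The continuous function $f_3*f_3$ is positive on some interval $(u,v)$. Then $f_3^{*2n}$ is positive on $(nu,nv)$, and these intervals cover a half-line. Hence $g>0$ on some $[\theta_g,\infty)$.

Write $x=\lambda^A$, $f_1=Jk$ and $Y=f_2*\lambda^B$, so that $Y\ge g*x$. Let $t$ be a time at which $x(t)=\max_{[0,t]}x=:K\ge\mu_A$. Then $K\le(1+\kappa_1)K\phi(Y(t))$, so $Y(t)$ is bounded by a constant. Consequently $\int_{t-W}^{t-\theta_g}x\le C_W$ for each $W>\theta_g$, where $C_W$ does not depend on $t$. For $s\in[t-\theta_g,t]$,
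\[
x(s)\le\mu_A+\|f_1\|_\infty\Big(C_W+\int_{t-\theta_g}^sx\Big)+K\int_{W-\theta_g}^\infty f_1 .
\]
Choose $W$ such that $e^{\|f_1\|_\infty\theta_g}\int_{W-\theta_g}^\infty f_1\le1/2$. Gr\"onwall's lemma gives $K\le2e^{\|f_1\|_\infty\theta_g}(\mu_A+\|f_1\|_\infty C_W)$. So $\lambda^A$ is bounded, and so is $\lambda^B$ because $\kappa_3<1$. \qed

\subsection{The slow mode of the inhibitory population}

From now on Assumption~\ref{ass:ker} holds. With $x=\lambda^A$ and $y=\lambda^B-\mu_B/(1-\kappa_3)$, equation \eqref{eq:mf} becomes
\begin{align}
x&=(\mu_A+Jk*x)\,\phi(Y),\qquad Y=a+f_2*y,\label{eq:x}\\
y&=f_3*y+f_4*x.\label{eq:y}
\end{align}
A \emph{state} is a pair $z=(x,y)\in L^\infty([-\theta,0])^2$. We write $z_t$ for the state $(x,y)(t+\cdot)$ of the solution started from $z$, and we set $|z|=\|x\|_1+\|y\|_\infty$. By the usual Gr\"onwall argument, solutions are global, and on bounded time intervals they are locally Lipschitz functions of the initial state. They are also locally Lipschitz in $t>0$, because $(f*u)'=\rmd f*u$, where the finite measure $\rmd f$ is the derivative of $f$ on $\mathbb R$.

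The \emph{free evolution} of $z$ is the solution of \eqref{eq:y} with $x=0$ for $t>0$. Let $r=r_z$ be the corresponding function $a+f_2*y$. In general,
\begin{equation}\label{eq:Y}
Y(t)=r(t)+\int_0^tg(t-s)x(s)\,\rmd s .
\end{equation}
The function $g$ is Lipschitz and vanishes on $[0,d]$. Let $\be$ be the state with $x=0$ and $y(s)=e^{-\gamma s}/\int_0^\theta e^{\gamma u}f_2(u)\,\rmd u$. Its free evolution is $e^{-\gamma t}\be$, and $r_\be(t)=a+e^{-\gamma t}$.

\begin{lemma}\label{lem:lin}
There are $\eta,c_g,C>0$ and a linear form $H$, given by integration against bounded functions and with $H(\be)=1$, such that the following holds. Put $z^\perp=z-H(z)\be$. Every solution of \eqref{eq:y}, with $x$ locally bounded and of any sign, satisfies
\begin{align}
\frac{\rmd}{\rmd t}H(z_t)&=-\gamma H(z_t)+c_gx(t),\label{eq:H}\\
|z_t^\perp|&\le Ce^{-(\gamma+\eta)t}|z_0^\perp|+C\int_0^te^{-(\gamma+\eta)(t-s)}|x(s)|\,\rmd s,\label{eq:perp}\\
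\|\partial_ty_t^\perp\|_\infty&\le C\sup_{t-\theta\le s\le t}|z_s^\perp|+C\sup_{[t-2\theta,t]}|x|\qquad(t\ge\theta),\label{eq:shift}
\end{align}
where $y_t^\perp$ is the second component of $z_t^\perp$. Moreover $g(t)=c_ge^{-\gamma t}+O(e^{-(\gamma+\eta)t})$.
\end{lemma}

\begin{proof}
The Laplace transform $\hat f_3$ is entire, and $1-\hat f_3$ has a simple zero at $-\gamma$. At every other point with real part at least $-\gamma$ we have $|\hat f_3|<1$. Also $\hat f_3(s)=O(1/|s|)$ in vertical strips. So for some $\eta>0$ there is no other zero with real part at least $-\gamma-\eta$. Invert $\hat f_3^2/(1-\hat f_3)$, the transform of $\rho-f_3$, and shift the contour. This gives $\rho(t)=c_3e^{-\gamma t}+O(e^{-(\gamma+\eta)t})$ with $c_3>0$.

In a free evolution, $y=F+\rho*F$ for $t>0$, where $F$ is the contribution of the initial state to the right side of \eqref{eq:y}. It is supported in $[0,\theta]$ and bounded by $C|z_0|$. Hence
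\[
z_t=H(z_0)e^{-\gamma t}\be+O\big(e^{-(\gamma+\eta)t}|z_0|\big),
\]
where $H(z_0)$ is a fixed positive multiple of $\int e^{\gamma s}F(s)\,\rmd s$. This expansion implies $H(\be)=1$ and $H(z_t)=e^{-\gamma t}H(z_0)$. A unit mass of $x$ at time $0$ acts in the same way with $F=f_4$, which gives $c_g$ and the expansion of $g$. Superposition yields \eqref{eq:H} and \eqref{eq:perp}.

For \eqref{eq:shift}, insert $z_s=H(z_s)\be+z_s^\perp$ in $y'(s)=\rmd f_3*y(s)+\rmd f_4*x(s)$, for $s\in[t-\theta,t]$. Since $e^{-\gamma t}\be$ is a solution, the terms containing $H$ cancel in $\partial_ty^\perp_t$, by \eqref{eq:H}, up to an error $O(\sup|x|)$.
\end{proof}

\subsection{From a contraction to a limit cycle}

Given $H_*>0$ and $\eps>0$, define
\[
\|z\|=\max(J,1)\|x\|_\infty+\|y\|_\infty/H_*,\qquad
\cK=\{z:\ x\ge0,\ H(z)=H_*,\ \|z^\perp\|\le\eps\}.
\]
The set $\cK$ is closed and convex. We always take $\eps$ so small that $y\ge0$ on $\cK$.

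\begin{lemma}\label{lem:cycle}
Suppose that $\tau:\cK\to[2\theta,\infty)$ is Lipschitz and that $Pz=z_{\tau(z)}$ is a contraction of $\cK$ with $\|(Pz)^\perp\|\le\eps/2$. Suppose also that $H(z_t)>H_*$ for $\tau(z)/2\le t<\tau(z)$, and that $\frac{\rmd}{\rmd t}H(z_t)<0$ at $t=\tau(z)$. Then the fixed point $\bar z$ of $P$ generates an exponentially stable limit cycle of least period $T=\tau(\bar z)$. It attracts every solution that visits $\cK$.
\end{lemma}

\begin{proof}
The solution started from $\bar z$ is $T$-periodic. The condition on $H$ shows that it is nonconstant and has no shorter period. Let $\varkappa<1$ be the contraction constant, and take $z\in\cK$ with $\epsilon=\|z-\bar z\|$. Then $\|P^nz-\bar z\|\le\varkappa^n\epsilon$. The $n$th return occurs at time $nT-\vartheta+O(\varkappa^n\epsilon)$ for some $\vartheta=O(\epsilon)$. Lipschitz dependence on the initial state over one return, and Lipschitz continuity of $\bar\lambda$, give $|\lambda_t-\bar\lambda_{t+\vartheta}|\le C\epsilon e^{-ct}$.

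Now take a history within $\epsilon$ of the orbit. The solution follows the orbit within $C\epsilon$ for two periods. The orbit crosses $\{H=H_*\}$ transversally at $\bar z$, so the solution crosses this hyperplane within $C\epsilon$ of $\bar z$. For small $\epsilon$ the crossing point is in $\cK$, and the previous estimate applies.
\end{proof}

\section{Proof of Theorem~\ref{th:main} for a regular tail}\label{sec:a}

We prove case (a). Throughout this section $J$ is large. The constants $c,C>0$ and the symbols $o$, $O$, $\asymp$ are uniform in $J$ and in the initial state.

\subsection{Scales and a comparison lemma}

Definition~\ref{def:phi} implies, for $v\ge2v_0$ and $\xi\ge1$,
\begin{equation}\label{eq:tail}
\phi(\xi v)\le\xi^{-c_0}\phi(v),\qquad E(v)\le C\log(1/\phi(v)).
\end{equation}
The second bound follows by integrating $E(s)/s$ over $[v/2,v]$. Define
\[
L=\log J,\qquad J\phi(v_*)=L,\qquad E_*=E(v_*),\qquad\Lambda=Le^{E_*},
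\]
\[
t_*=(\log\Lambda)^2,\qquad H_*=v_*e^{\gamma t_*},\qquad\eps=e^{-c_0\gamma t_*/4}.
\]
Then $v_*\to\infty$, $v_*\le J^C$, $E_*\le CL$ and $t_*\le CL^2$. Moreover $\Lambda^C\eps\to0$ for every fixed $C$, and $E(v)\asymp E_*$ when $v\asymp v_*$.

For bounded functions $\psi,q\ge0$, let $X[\psi,q]$ be the solution of
\[
X(t)=q(t)\Big(\psi(t)+\int_0^tk(t-s)X(s)\,\rmd s\Big),\qquad t\ge0 .
\]
It is linear in $\psi$ and nondecreasing in $\psi$ and $q$.

\begin{lemma}\label{lem:holder}
For $p,q\ge0$ and $0\le\chi\le1$,
\begin{align}
\int_0^tX[\psi,q]&\le C\|\psi\|_\infty\exp\Big(\|k\|_\infty\int_0^tq\Big),\label{eq:gron}\\
X[\psi,p^{1-\chi}q^\chi]&\le X[\psi,p]^{1-\chi}X[\psi,q]^\chi.\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
Apply Gr\"onwall's lemma to $\|\psi\|_\infty+\|k\|_\infty\int_0^tX$ to get \eqref{eq:gron}. By H\"older's inequality, the right side of \eqref{eq:holder} is a supersolution of the equation that defines the left side.
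\end{proof}

The solution of \eqref{eq:x} is $x=X[\psi,p]$, where
\[
p=J\phi(Y),\qquad\psi(t)=\frac{\mu_A}J+\int_{-\theta}^0k(t-s)x(s)\,\rmd s .
\]
Fix $\sigma\in(0,d]$ and $k_0>0$ such that $k\ge k_0$ on $(0,2\sigma]$. The function $N_s(t)=\mu_A/(Jk_0)+\int_s^tx$ satisfies $N_s'\ge k_0pN_s$ on $[s,s+2\sigma]$. Therefore
\begin{equation}\label{eq:grow}
N_s(t')\ge N_s(t)\exp\Big(k_0\int_t^{t'}p\Big),\qquad0\le s\le t\le t'\le s+2\sigma .
\end{equation}

We call a state $z$ with $x\ge0$ \emph{loaded}, with constant $C_1$, if $H(z)>0$ and
\[
|z|\le C_1H(z),\qquad r_z(t)\ge\frac{H(z)e^{-\gamma t}}{C_1}\quad(t\ge0),\qquad
S(z):=\frac1\gamma\log\frac{H(z)}{H_*}\ge t_*^2+\frac L{C_1}.
\]

\subsection{The burst}

\begin{lemma}\label{lem:burst}
There are a constant $C_1$ and a time $t_3=t_*+O(1)$ such that, for all $z,\tilde z\in\cK$, the state $z_{t_3}$ is loaded and
\begin{equation}\label{eq:sens}
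|z_{t_3}-\tilde z_{t_3}|\le\Lambda^C\|z-\tilde z\|\,H(z_{t_3}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: upper bounds.} Put $\bar r(t)=H_*e^{-\gamma t}=v_*e^{-\gamma(t-t_*)}$. On $\cK$ we have $\psi\asymp1/J$, and Lemma~\ref{lem:lin} gives $r=a+(1+O(\eps))\bar r$. For fixed $b$ and $t\le t_*+b$ it follows that $r=(1+o(1))\bar r$, so $p\le\bar p:=J\phi(\bar r/2)$. Introduce
\[
q=e\max(p,\sqrt p),\qquad X=X[\psi,q]\ge x .
\]
By \eqref{eq:tail}, $\bar p(t-s)\le e^{-c_0\gamma s}\bar p(t)$, so $\int_0^tq\le C(1+\bar p(t))$. For large fixed $b$ we also have
\[
\bar p(t_*-b)\le L(2e^{-\gamma b})^{c_0},\qquad\bar p(t_*+b)\le Le^{C_bE_*}.
\]
By \eqref{eq:gron} we can therefore fix $b_1$ such that, with $t_0=t_*-b_1$,
\begin{equation}\label{eq:upper}
\int_0^{t_0}X\le CJ^{-1/2},\qquad\int_0^{t_*+b}X\le\exp(\Lambda^{C_b})\quad\text{for every fixed }b .
\end{equation}

\emph{Step 2: the burst is large.} Let $t_1$ be the first time $t\ge t_0$ at which $\int_{t-\sigma}^tx=v_*/L$. At $t_0$ this integral is smaller, by \eqref{eq:upper}. For fixed $b$ and $t\le\min(t_1,t_*+b)+d$ we have $\int_0^{t-d}x\le CJ^{-1/2}+C_bv_*/L=o(v_*)$. Since $g$ vanishes on $[0,d]$, formula \eqref{eq:Y} gives
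\begin{equation}\label{eq:open}
Y(t)=(1+o(1))\bar r(t)
\end{equation}
at these times. Suppose that $t_1>t_*+b_2+\sigma$. On $[t_*+b_2,t_*+b_2+\sigma]$ we then have $p\ge L(e^{\gamma b_2}/2)^{c_0}$. If $b_2$ is a large enough constant, \eqref{eq:grow} shows that the integral of $x$ over this interval exceeds $v_*$, because $v_*\le J^C$. This is a contradiction, so $t_1\le t_*+b_2+\sigma$.

Put $v_1=e^{-\gamma\sigma/8}\bar r(t_1)\asymp v_*$. Since $\int_0^{t_1}x\ge v_*/L$, the bound \eqref{eq:gron} forces $\int_0^{t_1}p\ge cL$. By \eqref{eq:open} and \eqref{eq:tail}, this integral is at most $CJ\phi(v_1)$. Hence $J\phi(v_1)\ge cL$. On $[t_1+\sigma/2,t_1+\sigma]$, \eqref{eq:open} gives $Y\le e^{-\gamma\sigma/8}v_1$, and so $p\ge cLe^{cE_*}$. Apply \eqref{eq:grow} with $s=t_1-\sigma$. The mass $m_1=\int_{t_1-\sigma}^{t_1+\sigma}x$ satisfies
\begin{equation}\label{eq:mass}
\log(m_1/v_*)\ge cLe^{cE_*}\ge c(L+\Lambda^c).
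\end{equation}

\emph{Step 3: the state becomes loaded.} Fix $\theta_g$ such that $g(t)\ge ce^{-\gamma t}$ for $t\ge\theta_g$. Put
\[
t_2=t_*+b_2+2\sigma+\theta_g,\qquad t_3=t_2+\theta_g,\qquad m=\int_0^{t_3}x .
\]
On $[t_2,t_3]$ we have $Y\ge cm_1$, so $p\le1$ by \eqref{eq:tail} and \eqref{eq:mass}. Gr\"onwall's lemma on this interval and \eqref{eq:upper} give $m\le C\int_{t_0}^{t_2}x$. Lemma~\ref{lem:lin} now yields $H(z_{t_3})\asymp m$ and $|z_{t_3}|\le Cm$. The mass emitted in $[t_0,t_2]$ gives $r_{z_{t_3}}(t)\ge cme^{-\gamma t}$. Finally,
\[
S(z_{t_3})\ge c(L+\Lambda^c)-t_*\ge t_*^2+cL .
\]
So $z_{t_3}$ is loaded.

\emph{Step 4: sensitivity.} Let $D=\|z-\tilde z\|\le2\eps$, and mark with a tilde the quantities attached to $\tilde z$. We have $\tilde\psi\le e^{CD}\psi$ and $\tilde r\le e^{CD}r$. Set $\Delta(t)=\sup_{[0,t]}|\log(Y/\tilde Y)|$ for $t\le t_3$. Observe that
\[
\log(1/\phi(Y))=L+\log(1/p)\le2L\log(q/p).
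\]
Together with the second bound in \eqref{eq:tail} and the monotonicity of $\phi$, this gives $\tilde p\le p^{1-\chi}q^\chi$ on $[0,t]$, with $\chi=CL\Delta(t)$. If $\chi\le1$, then \eqref{eq:holder} gives
\begin{equation}\label{eq:point}
\tilde x\le e^{CD}x^{1-\chi}X^\chi\quad\text{on }[0,t].
\end{equation}
For $s\le t+d$, the value $\tilde Y(s)$ involves $\tilde x$ only on $[0,t]$. H\"older's inequality in \eqref{eq:Y} shows that
\[
\tilde Y(s)\le e^{CD}\,Y(s)^{1-\chi}\Big(r(s)+\|g\|_\infty\int_0^tX\Big)^\chi .
\]
Use $Y\ge r\ge1$, and then exchange $z$ and $\tilde z$. We obtain
\begin{equation}\label{eq:steps}
\Delta(t+d)\le CD+CL\Delta(t)\log\Big(1+C\int_0^t(X+\tilde X)\Big).
\end{equation}
At $t=t_0$, \eqref{eq:upper} gives $\Delta(t_0)\le C(\eps+J^{-1/2})$, so $\chi\le1$. It also bounds the last term of \eqref{eq:steps} by $\Delta(t_0)/2$. Hence $\Delta(t_0+d)\le CD$. A bounded number of further steps reaches $t_3$, and by \eqref{eq:upper} each costs a factor $\Lambda^C$. The condition $\chi\le1$ holds at each step because $\Lambda^C\eps\to0$. Thus $\Delta(t_3)\le\Lambda^CD$.

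Let $F=\{t\in[0,t_3]:\tilde x(t)>x(t)\}$. By \eqref{eq:point}, H\"older's inequality and \eqref{eq:upper},
\[
1+\int_F\tilde x\le e^{CD}\Big(1+\int_Fx\Big)\Big(1+\int_0^{t_3}X\Big)^\chi\le e^{\Lambda^CD}\Big(1+\int_Fx\Big).
\]
So $\int_0^{t_3}(\tilde x-x)_+\le\Lambda^CDm$, and in particular $\tilde m\le2m$. By symmetry, $\int_0^{t_3}|x-\tilde x|\le\Lambda^CDm$. Lemma~\ref{lem:lin}, applied to the difference of the two solutions, gives \eqref{eq:sens}.
\end{proof}

\subsection{The silent phase}

\begin{lemma}\label{lem:silent}
Fix $C_1$ and let $z$ be loaded. The first time $\tau'$ at which $H(z_t)=H_*$ is $S(z)+o(1)$. At that time $H(z_t)$ has a negative derivative, and $\|z_{\tau'}^\perp\|\le C\eps^2$. If $\tilde z$ is also loaded and $|z-\tilde z|\le DH(z)$ with $D\le c$, then
\[
|\tau'-\tilde\tau'|\le CD,\qquad\|z_{\tau'}-\tilde z_{\tilde\tau'}\|\le C\eps^2D .
\]
\end{lemma}

\begin{proof}
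Write $H_0=H(z)$ and $S=S(z)$. On $[0,S+2]$ we have $Y\ge H_0e^{-\gamma t}/C_1\ge cH_*$. For $v\ge cH_*$, \eqref{eq:tail} gives $J\phi(v)\le CL\eps^4$, and then
\begin{equation}\label{eq:small}
J\phi(v)+Jv|\phi'(v)|\le\eps^2 .
\end{equation}
Since $\log(JH_0)\le CS$, we can fix a constant $\gamma_1>\gamma+\eta$ such that $H_0e^{-\gamma_1S/2}\le1/J$. Set
\[
\omega(t)=1/J+H_0e^{-\gamma_1t},\qquad V=\sup_{[0,S+2]}x/\omega .
\]
The initial state contributes at most $CH_0\mathbf 1_{t\le\theta}\le C\omega(t)$ to $k*x$. Hence $\mu_A/J+k*x\le C(1+V)\omega$, and $V\le C\eps^2(1+V)$. Therefore $x\le C\eps^2\omega$ on $[0,S+2]$.

By \eqref{eq:H}, $H(z_t)=H_0e^{-\gamma t}(1+O(\eps^2))$ on this interval, and $\frac{\rmd}{\rmd t}H(z_t)\le-cH_*$ on $[S-1,S+1]$. On $I=[S-3\theta-2,S+2]$ we have $\omega\le2/J$. Since $e^{-\eta S}\le\eps^2$, \eqref{eq:perp} gives
\begin{equation}\label{eq:late}
Jx(t)\le C\eps^2,\qquad|z_t^\perp|\le C\eps^2H_*\qquad(t\in I).
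\end{equation}
This proves the statements on a single state.

For two states we have $S(\tilde z)=S+O(D)$, so both hitting times lie in $[S-1,S+1]$. Put $W=\sup_{[0,S+1]}|x-\tilde x|/\omega$. By \eqref{eq:Y}, $|Y-\tilde Y|\le C(D+W)H_0e^{-\gamma t}$ on $[0,S+1]$. Both $Y$ and $\tilde Y$ are at least $cH_0e^{-\gamma t}$, so \eqref{eq:small} gives $|p-\tilde p|\le C\eps^2(D+W)$. From
\[
x-\tilde x=\tilde p\,k*(x-\tilde x)+(p-\tilde p)(\mu_A/J+k*x)
\]
we get $W\le C\eps^2(D+W)$, and hence $W\le C\eps^2D$. Apply Lemma~\ref{lem:lin} to the difference. For $t\in[S-1,S+1]$,
\[
|H(z_t)-H(\tilde z_t)|\le CDH_*,\qquad\|z_t^\perp-\tilde z_t^\perp\|\le C\eps^2D .
\]
The first inequality gives $|\tau'-\tilde\tau'|\le CD$.

It remains to account for this time shift. On $I$ we have $|Y'|=|\rmd f_2*y|\le CH_*\le CY$, so $|p'|\le C\eps^2$ by \eqref{eq:small}. Differentiating $x=p\,(\mu_A/J+k*x)$ and using \eqref{eq:late} gives $J|x'|\le C\eps^2$ on $[S-\theta-1,S+1]$. With \eqref{eq:shift}, we find that $t\mapsto z_t^\perp$ is Lipschitz on $[S-1,S+1]$ for the norm $\|\cdot\|$, with constant $C\eps^2$. Since $z_{\tau'}-\tilde z_{\tilde\tau'}=z_{\tau'}^\perp-\tilde z_{\tilde\tau'}^\perp$, the result follows.
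\end{proof}

\subsection{Conclusion}

For $z\in\cK$, let $\tau(z)$ be the first time after $t_3$ at which $H(z_t)=H_*$. By Lemmas~\ref{lem:burst} and~\ref{lem:silent}, $\tau$ is Lipschitz, $\tau\ge\max(2t_3,cL)$, and
\[
\|(Pz)^\perp\|\le C\eps^2,\qquad\|Pz-P\tilde z\|\le\Lambda^C\eps^2\|z-\tilde z\| .
\]
So Lemma~\ref{lem:cycle} applies for large $J$.

Consider finally a history bounded by $K$. Then $0\le r\le C_K$, and $Y=r$ on $[0,\sigma]$. Hence $p\ge J\phi(C_K)$ on this interval, and \eqref{eq:grow} gives $\int_0^\sigma x\ge e^{c_KJ}$. Repeat Step~3 of Lemma~\ref{lem:burst} with $t_0=0$ and $t_2=\sigma+\theta_g$. Since $\log H_*\le CL^2$, the state at time $t_2+\theta_g$ is loaded when $J\ge J_0(K)$. By Lemma~\ref{lem:silent} the solution then enters $\cK$. This proves (a). \qed

\section{Proof of Theorem~\ref{th:main} for a sigmoidal kernel}\label{sec:bc}

We prove (b) and (c) together. The \emph{large parameter} is $J$ in (b) and $\mu_A$ in (c). Constants do not depend on it unless we say so.

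Since the onsets are sharp, $g>0$ on $(d,\infty)$ and $g'(d^+)=f_2(d_2^+)f_4(d_4^+)>0$. Fix $\sigma\in(0,1/4]$ such that $g'\asymp1$ on $(d,d+\sigma]$. By Lemma~\ref{lem:lin}, $g(t)\ge ce^{-\gamma t}$ for $t\ge d+\sigma/2$. Put
\[
t_*=\theta+1,\qquad H_*=(R-a)e^{\gamma t_*},\qquad t_3=t_*+d+1 .
\]
In a free evolution, $r'=\rmd f_2*y$, and $r''=\rmd f_2*y'$ for $t>\theta$. Hence $r_z-a$ is bounded by $C\|z\|$ in $W^{1,\infty}([0,t_3])$ and in $W^{2,\infty}([\theta,t_3])$. We can therefore fix a small $\eps$ such that, for every $z\in\cK$, there is a time $s$ with
\[
|s-t_*|\le1/4,\qquad r>R\ \text{ on }[0,s),\qquad r(s)=R,\qquad-r'\asymp1\ \text{ on }[s,t_3].
\]
Also $r\ge a$ at all times.

\subsection{The case of an indicator}

We first build the trajectory corresponding to $\phi=\mathbf 1_{[0,R]}$. For $t\ge0$ define
\[
u(t)=\mu_A+J\int_0^tk(t-v)u(v)\,\rmd v,\qquad G(t)=\int_0^tg(t-v)u(v)\,\rmd v .
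\]
Given $z\in\cK$, let $\ell$ be the first positive solution of $G(\ell)=R-r(s+\ell)$. For $t>0$ set
\[
x^0(t)=u(t-s)\mathbf 1_{(s,s+\ell)}(t),\qquad m=\int_0^\ell u .
\]
Let $y^0$, $Y^0$ and $z^0_t$ be obtained from $z$ and $x^0$ through \eqref{eq:y} and \eqref{eq:Y}.

\begin{lemma}\label{lem:hard}
When the parameter is large, the following holds uniformly in $z\in\cK$. We have $d<\ell\le d+\sigma/2$, and $m\asymp\log J$ in (b), $m\asymp\mu_A$ in (c). The function $Y^0$ is below $R$ on $(s,s+\ell)$ and has a positive derivative on $[s+\ell,s+d+\sigma]$. Moreover
\begin{equation}\label{eq:hard}
\ell\,u(\ell)\le Cm\,(Y^0)'(s+\ell),\qquad Y^0(t)\ge cme^{-\gamma t}\quad(t\ge s+d+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Consider (b), and put $\nu=Jk(0^+)$. Almost everywhere,
\[
u'(t)=\nu u(t)+J\int_{(0,t]}u(t-v)\,\rmd k(v).
\]
As long as $u(t-v)\le2u(t)e^{-\nu v/2}$ for $0\le v\le t$, the last term is bounded in absolute value by $2Ju(t)\int_{(0,\infty)}e^{-\nu v/2}|\rmd k|(v)=o(\nu)u(t)$. A continuity argument therefore gives $\nu/2\le u'/u\le2\nu$ at all times. It follows that $G(t)\le Ct^2$ for $t\le1/\nu$, and that
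\[
G(t)\asymp u(t)/\nu^2,\qquad\int_0^tu\asymp u(t)/\nu\qquad(1/\nu\le t\le\sigma).
\]
Since $R-r(s+t)\asymp t$, we get $1/\nu\le\ell\le\sigma/2$ and $u(\ell)\asymp\nu^2\ell$. Combined with $\mu_Ae^{\nu\ell/2}\le u(\ell)\le\mu_Ae^{2\nu\ell}$, this gives $\nu\ell\asymp\log J$. Hence $m\asymp\log J$ and $\ell u(\ell)\asymp m^2$. On $[s+\ell,s+\sigma]$, differentiating \eqref{eq:Y} gives $(Y^0)'\ge cm-C\ge cm/2$.

In (c), $u\asymp\mu_A$ on $[0,d+1]$. On $[d,d+\sigma]$ we have $G(t)\asymp\mu_A(t-d)^2$ and $R-r(s+t)\asymp1$. Hence $\ell-d\asymp\mu_A^{-1/2}$, $m\asymp\mu_A$ and $\ell u(\ell)\le Cm$. For $\ell\le t\le d+\sigma$,
\[
(Y^0)'(s+t)\ge c\mu_A\min(t-d,\ell)-C\ge c\mu_A^{1/2}.
\]

In both cases a fixed fraction of the mass $m$ is emitted in $[s,s+\sigma/2]$. The lower bound on $g$ then gives the second inequality in \eqref{eq:hard}.
\end{proof}

By Lemma~\ref{lem:lin}, $H(z^0_{t_3})\asymp m$ and $|z^0_{t_3}|\le Cm$. After $t_3$ the evolution is free. So $H(z^0_t)$ returns to $H_*$ at a time $\tau^0$, and
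\begin{equation}\label{eq:tau0}
\tau^0=\gamma^{-1}\log m+O(1),\qquad|z_t^{0\perp}|\le Cme^{-(\gamma+\eta)t}\quad(t\ge t_3).
\end{equation}
We claim that $Y^0>R$ on $(s+\ell,\tau^0+1/2]$. Up to any fixed time, this follows from Lemma~\ref{lem:hard}, because $m$ is large. At later times it follows from $Y^0-a=H(z^0_t)(1+O(e^{-\eta t}))$ and $H(z^0_t)\ge H_*e^{-\gamma/2}=(R-a)e^{\gamma(\theta+1/2)}$.

Put $\zeta=(\inf_\cK m)^{-\eta/\gamma}$. It tends to $0$ as the parameter grows.

\subsection{The case of a steep sigmoid}

For $z\in\cK$, let $\tau(z)$ be the first time after $t_3$ at which $H(z_t)=H_*$, and let $Pz=z_{\tau(z)}$.

\begin{lemma}\label{lem:steep}
Fix the large parameter. If $\delta$ is small enough, then for every $z\in\cK$ the time $\tau(z)$ is finite and equals $\gamma^{-1}\log m+O(1)$, and $\frac{\rmd}{\rmd t}H(z_t)<0$ at that time. Moreover $\|(Pz)^\perp\|\le C\zeta$, the map $\tau$ is Lipschitz, and $P$ is Lipschitz with constant $C\zeta$.
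\end{lemma}

\begin{proof}
Let $\phi_n$ be $\delta_n$-steep with $\delta_n\to0$. Let $z_n\in\cK$, and let $\dot z_n$ be directions with $\|\dot z_n\|\le1$. It suffices to prove the bounds on $\tau$, on $P$ and on their derivatives in the direction $\dot z_n$ along a subsequence, since $\cK$ is convex.

We may assume that $z_n\to z\in\cK$ and $\dot z_n\to\dot z$ in the weak-$*$ sense. Write $\dot r=r_{\dot z}-a$, and similarly $\dot r_n$. Then $r_n\to r$ and $\dot r_n\to\dot r$ locally uniformly, and $r_n'\to r'$ locally uniformly on $[\theta,\infty)$. We work on $[0,\tau^0+1/2]$, where $\tau^0$ is attached to $z$. The bounds used only for compactness may depend on the large parameter.

\emph{Step 1: convergence of the solutions.} The functions $x_n$ are uniformly bounded, so $w_n=\mu_A+Jk*x_n$ and $Y_n$ are equi-Lipschitz. Along a subsequence they converge uniformly to some $w$ and $Y$, and $x_n$ converges weakly to some $x$. We have $0\le x\le w$, with $x=w$ where $Y<R$ and $x=0$ where $Y>R$.

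These conditions force $x=x^0$. Indeed, $Y\ge r>R$ on $[0,s)$, so $x=0$ there. Since $s>\theta$, comparison gives $x\le u(\cdot-s)$ afterwards. Thus $Y\le Y^0<R$ on $(s,s+\ell)$, and $x=x^0$ there. Finally $Y\ge Y^0>R$ after $s+\ell$, so $x=0$ again.

Consequently $x_n\to x^0$ in $L^1$, and uniformly on $[t_3,\tau^0+1/2]$. Also $y_n\to y^0$ uniformly. Differentiating \eqref{eq:Y} shows that $Y_n'\to(Y^0)'$ uniformly on $[\theta,\tau^0+1/2]$. By \eqref{eq:H}, $\tau(z_n)\to\tau^0$, and the derivative of $H$ at the return time tends to $-\gamma H_*$. By \eqref{eq:tau0}, $\limsup\|(Pz_n)^\perp\|\le C\zeta$.

\emph{Step 2: convergence of the linearized solutions.} Since $\phi_n$ is $C^1$, the solution is a $C^1$ function of the initial state, and it is $C^1$ in time for $t>\theta$. The return is transversal, so $\tau$ and $P$ are $C^1$ along segments of $\cK$. With dots denoting derivatives with respect to the initial state,
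\begin{equation}\label{eq:DP}
\dot\tau=-\frac{H(\dot z_\tau)}{\partial_tH(z_\tau)},\qquad\dot P=\dot z_\tau^\perp+\dot\tau\,\partial_tz_\tau^\perp .
\end{equation}
Put $\pi_n(\rmd t)=-\phi_n'(Y_n(t))\,\rmd t$. The linearized equation is
\[
\dot x_n\,\rmd t=\phi_n(Y_n)\,Jk*\dot x_n\,\rmd t-w_n\dot Y_n\,\pi_n(\rmd t),\qquad\dot Y_n(t)=\dot r_n(t)+\int_0^tg(t-v)\dot x_n(v)\,\rmd v .
\]
The function $Y^0$ meets $R$ only at $s$ and $s+\ell$, and it does so transversally. By Step~1 and a change of variables near these two times,
\[
\pi_n\longrightarrow\frac{\delta_s}{|r'(s)|}+\frac{\delta_{s+\ell}}{(Y^0)'(s+\ell)}\qquad\text{weakly.}
\]
Gr\"onwall's lemma for the measure $\rmd t+\pi_n$ bounds $\int|\dot x_n|$ uniformly in $n$. Along a subsequence, $\dot x_n\,\rmd t$ converges weakly to a measure $\xi$. Since $g$ is Lipschitz, $\dot Y_n$ converges uniformly to $\dot Y=\dot r+g*\xi$. Since $k$ has bounded variation, $k*\dot x_n\to k*\xi$ boundedly and almost everywhere on $t>\theta$. Therefore
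\[
\xi=\mathbf 1_{(s,s+\ell)}\,Jk*\xi\,\rmd t-\mu_A\frac{\dot Y(s)}{|r'(s)|}\,\delta_s-u(\ell)\frac{\dot Y(s+\ell)}{(Y^0)'(s+\ell)}\,\delta_{s+\ell}.
\]
We solve this equation forward in time, using $g(0)=0$. Let $\rmd x^0$ be the distributional derivative of $x^0$ on $t>0$. Then
\[
\xi=-\dot s\,\rmd x^0+u(\ell)\dot\ell\,\delta_{s+\ell},\qquad
\dot s=-\frac{\dot r(s)}{r'(s)},\qquad
\dot\ell=-\frac{(\dot r+\dot s\,r')(s+\ell)}{(Y^0)'(s+\ell)} .
\]
Here $|\dot s|\le C$. The function $\dot r+\dot s\,r'$ vanishes at $s$ and has a bounded derivative, so its value at $s+\ell$ is $O(\ell)$. By \eqref{eq:hard},
\[
u(\ell)|\dot\ell|\le Cm .
\]

\emph{Step 3: contraction.} On $[t_3,\tau^0+1/2]$, both $\phi_n(Y_n)$ and $\phi_n'(Y_n)$ tend to $0$ uniformly, and hence so do $\dot x_n$ and $x_n'$. Since $\rho*f_4$ is continuous, $\dot y_n$ converges uniformly on $[t_3+\theta,\tau^0+1/2]$ to the response of \eqref{eq:y} to $\dot z$ and $\xi$.

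This response is the sum of three terms, each of which is $O(m)$ on $[t_3+\theta,t_3+2\theta]$. This is clear for the free evolution of $\dot z$ and for the response to the atom $u(\ell)\dot\ell\,\delta_{s+\ell}$. The response to $\rmd x^0$ is the time derivative of the response $y^1$ to $x^0$. We have $y^1=O(m)$, and $(y^1)'=\rmd f_3*y^1=O(m)$ after $t_3+\theta$.

After $t_3+2\theta$ the limiting evolution is free. By Lemma~\ref{lem:lin} and \eqref{eq:tau0}, the following bounds hold at the return time $\tau_n=\tau(z_n)$:
\[
\limsup_n|H(\dot z_{n,\tau_n})|\le C,\qquad
\limsup_n\big(\|\dot z_{n,\tau_n}^\perp\|+\|\partial_tz_{n,\tau_n}^\perp\|\big)\le C\zeta .
\]
For the last term we used \eqref{eq:shift}. Formula \eqref{eq:DP} completes the proof.
\end{proof}

\subsection{Conclusion}

Take the parameter so large that $C\zeta\le\min(\eps,1)/2$ and $\tau\ge2t_3$, and then take $\delta$ small. Lemma~\ref{lem:cycle} gives the limit cycle, and Lemmas~\ref{lem:hard} and~\ref{lem:steep} give its period.

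For the empty history, $r$ is nondecreasing and $0\le r\le a<R$. Set $s=0$, and define $\ell$ by $G(\ell)=R-r(\ell)$, whose right side is now of order one. The computations of Lemma~\ref{lem:hard} give $d<\ell\le d+\sigma/2$, with $m\asymp J$ in (b) and $m\asymp\mu_A$ in (c). The sign of $(Y^0)'$, the lower bound on $Y^0$ and \eqref{eq:tau0} are obtained as before. Step~1 of Lemma~\ref{lem:steep} then applies to this initial state. It shows that the solution enters $\cK$ when $\delta$ is small. This proves (b) and (c). \qed

\section{Proof of Theorem~\ref{th:N}}\label{sec:proofN}

Let $M^A_t=Z^A_t-\int_0^t\lambda^{A,N}_s\,\rmd s$, and define $M^B$ in the same way. The pair $\lambda^N$ solves \eqref{eq:mf} with empty history, except that each convolution is shifted by an error of the form $\int_0^{t^-}f(t-s)\,\rmd M_s$. By integration by parts, this error is at most a constant times the oscillation of $M$ on $[t-\theta,t]$.

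Choose $K$ such that $K-2$ bounds both $\bar\lambda$ and the solution with empty history. Stop the martingales at the first time that an intensity exceeds $K$. Their jumps, and the increments of their brackets over unit intervals, are then $O(1/N)$. Apply Bernstein's inequality for martingales on each unit interval and take a union bound. For every $\delta'>0$ we find $c>0$ such that, for large $N$ and with probability at least $1-e^{-cN}$, all the errors are below $\delta'$ until the stopping time or the time $2e^{cN}$, whichever comes first. We work on this event.

Let $\epsilon_0,c',C'$ be the constants of Definition~\ref{def:cycle}. Take $\epsilon'\le\epsilon_0$ with $(C'+1)\epsilon'\le\min(\epsilon,1)$, and $S\ge\theta$ with $C'e^{-c'(S-\theta)}\le1/2$. Choose $t_\epsilon$ such that the state at time $t_\epsilon$ of the solution with empty history is within $\epsilon'/2$ of the orbit. Let $\delta'$ be small. By Gr\"onwall's lemma, $\lambda^N$ then stays within $\epsilon'/2$ of the exact solution with the same history, both on $[0,t_\epsilon]$ and on any interval of length $S+T$ that starts within $\epsilon'$ of the orbit.

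So at time $t_\epsilon$ the state of $\lambda^N$ is within $\epsilon'$ of the orbit. If this holds at a time $t$, it holds again at $t+S$. Moreover $\lambda^N$ remains within $(C'+1)\epsilon'$ of a single translate of $\bar\lambda$ on $[t,t+S+T]$. In particular the intensities stay below $K-1$, so the stopping time is not reached. Induction over the times $t_\epsilon+jS\le e^{cN}$ proves the theorem. \qed

\end{document}
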